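# A short proof of fast mixing for the Viana–Bray spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Mohanty, Rajaraman and Wu proved that Glauber dynamics for the Ising model with random couplings $\pm\beta$ on $G(n,d/n)$ mixes in time $n^{1+o(1)}$ when $\beta\le C/\sqrt d$. We give a short proof from textbook facts. It covers every $d\ge1$ and the stochastic block model, gives the modified log-Sobolev inequality for all external fields, and recovers their asymptotic constant $3-\sqrt8$. Two brief additions raise this constant to $1/4$ and improve their bound for the centered block model from $n^{1+o_d(1)}$ to $n^{1+o(1)}$.

## 1. Introduction

For a symmetric matrix $J$ and a field $h\in\mathbb R^n$, the Ising measure on $\{\pm1\}^n$ is
$$\mu_{J,h}(\sigma)\propto\exp\big(\tfrac12\sigma^\top J\sigma+h\cdot\sigma\big).$$
Glauber dynamics repeatedly resamples a uniformly random spin given the others. In the *Viana–Bray model*, $J=\beta A$, where $\beta>0$ and $A$ is the adjacency matrix of $G(n,d/n)$ with independent uniform signs on the edges. Throughout, $d$ is fixed, $n\to\infty$, and "whp" means with probability $1-o(1)$.

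### Known results

Liu, Mohanty, Rajaraman and Wu [LMRW] proved that the mixing time is whp $n^{1+o(1)}$ for $d>1$ and $\beta\le C/\sqrt d$. The constant $C$ is universal, and for large $d$ it can be taken to be $3-\sqrt8-o_d(1)\approx0.17$. They prove a modified log-Sobolev inequality for all fields, also on the two-community stochastic block model. For the centered adjacency matrix of the block model they obtain mixing time $n^{1+o_d(1)}$.

Efthymiou and Zampetakis treated Gaussian couplings, first for $\beta=O(1/d)$ [EZ24] and then by refining the scheme of [LMRW] with a more elaborate block partition [EZ26]. The second paper gives mixing time $n^{1+O(1/\sqrt d)}$ for large $d$, and states that the method adapts to the Viana–Bray model for $\beta\le1/(4\sqrt d)$.

Larger constants are known for random regular graphs [AKV] and for the Sherrington–Kirkpatrick model [W]. Those arguments need an interaction matrix of bounded norm, which high-degree vertices rule out here.

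### Results

Let $\sigma\sim\mu_{J,h}$ and $f=f(\sigma)\ge0$. For a random variable $Z$, put $\bar f=\mathbb E[f\mid Z]$ and
$$\operatorname{Ent}(f\mid Z)=\mathbb E[f\log f]-\mathbb E[\bar f\log\bar f].$$
Write $\operatorname{Ent}f$ when $Z$ is constant. Then $\operatorname{Ent}f=\operatorname{Ent}(f\mid Z)+\operatorname{Ent}\bar f$. By Jensen's inequality, further conditioning can only decrease $\operatorname{Ent}(f\mid Z)$.

Let $K(J)$ be the least constant such that
$$\operatorname{Ent}f\le K(J)\sum_v\operatorname{Ent}(f\mid\sigma_{-v})\qquad\text{for all }f\ge0\text{ and all fields }h.$$
It does not depend on the diagonal of $J$, and $K(0)=1$ by tensorization of entropy.

This constant controls the Glauber kernel $\mathcal Pf=\frac1n\sum_v\mathbb E[f\mid\sigma_{-v}]$ in the standard way. Since $\operatorname{Ent}f\le\operatorname{Cov}(f,\log f)$ under any measure, the modified log-Sobolev constant is at least $1/(nK(J))$. By convexity, $\operatorname{Ent}\mathcal Pf\le(1-\frac1{nK(J)})\operatorname{Ent}f$. Pinsker's inequality then gives
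$$t_{\rm mix}(\varepsilon)=O\Big(nK(J)\big(\log\log\tfrac1{\min_\sigma\mu_{J,h}(\sigma)}+\log\tfrac1\varepsilon\big)\Big).$$

Call a random graph on $[n]$ *$d$-sparse* if its edges are independent, with probabilities satisfying
$$p_{uv}\le 2d/n\qquad\text{and}\qquad\textstyle\sum_up_{uv}\le d.$$
For $d\ge1$ put $a=\sqrt{d\log(ed)}$, so that $1\le a\le d$.

**Theorem 1.** *Let $d\ge1$, and let $A$ be the randomly signed adjacency matrix of a $d$-sparse random graph. If*
$$\beta\sqrt{d+48a}<3-\sqrt8,$$
*then whp $K(\beta A)\le n^{o(1)}$. Hence whp the modified log-Sobolev constant is at least $n^{-1-o(1)}$ for every $h$, and the mixing time is at most $n^{1+o(1)}$ for $h=0$, or indeed for any $h$ with $\|h\|_1\le n^{O(1)}$.*

The hypothesis holds for every $d\ge1$ if $\beta\le0.024/\sqrt d$. For large $d$ it holds up to $\beta=(3-\sqrt8-o_d(1))/\sqrt d$.

The block model, with edge probabilities $(d\pm\lambda\sqrt d)/n$, is covered too. Conditionally on typical labels it is $d'$-sparse for every fixed $d'>d$, and the hypothesis is an open condition on $d$. So Theorem 1 is the main theorem of [LMRW] at full strength.

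The proof of Theorem 1 is our main contribution. The same lemmas also give two stronger statements.

**Theorem 2.**

(a) *For every $c<1/4$ there is $d_0$ such that the conclusion of Theorem 1 holds whenever $d\ge d_0$ and $\beta\le c/\sqrt d$.*

(b) *There is a universal $c_0>0$ with the following property. If $d\ge1$, $\beta\le c_0/\sqrt d$, and $A$ is the unsigned adjacency matrix of a $d$-sparse random graph, then whp $K(\beta(A-\mathbb EA))\le n^{o(1)}$.*

Part (a) approaches the constant $1/4$ of [EZ26], with exponent $1+o(1)$ in place of $1+O(1/\sqrt d)$. Part (b), applied conditionally on the labels, improves the exponent $1+o_d(1)$ of [LMRW] to $1+o(1)$. We do not treat Gaussian couplings, and we do not reach the conjectured threshold $d\tanh^2\beta=1$.

### What is simpler

We keep the idea from [LMRW] of splitting the graph into a bounded-degree bulk and a tree-like remainder. The steps that implement it are replaced as follows.

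| Step | In [LMRW] | Here |
|---|---|---|
| Adding the bulk | Stochastic localization, with a separate covariance bound along the path | One Gaussian observation (Lemma 3) |
| Analyzing the remainder | FKG and Ding–Song–Sun inequalities, trace method, Bethe Hessian | Revealing spins from the root (Lemma 4) |
| Decomposing the graph | Heavy balls, doubly exponential tails, conditioning on chains of balls | One union bound and a covering argument, giving a true forest (Lemma 7) |
| Norm of the bulk | The Stephan–Massoulié non-backtracking theorem | Second moment of a determinant (Lemma 8) |

The deepest fact used for Theorem 1 is the Bakry–Émery criterion [BE]. It says that if $Y$ has density proportional to $e^{-V}$ on a Euclidean space and $\nabla^2V\succeq\rho I$ with $\rho>0$, then every smooth $F>0$ satisfies
$$\operatorname{Ent}F(Y)\le\frac1{2\rho}\,\mathbb E\,\frac{|\nabla F(Y)|^2}{F(Y)}.\tag{1}$$

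Below, $|\cdot|$ is the Euclidean norm of a vector and $\|\cdot\|$ is the operator norm.

## 2. Adding an interaction

Part (a) of the next lemma adapts the two-scale argument of Bauerschmidt and Bodineau [BB]. Part (b) is a form of the criterion of Chen–Eldan [CE] and Bauerschmidt–Dagallier [BD]; see [CCYZ] for another elementary treatment.

**Lemma 3.** *Let $W$ be a real matrix with $n$ columns, and let $\kappa>0$.*

(a) *If $\kappa<1$ and $\operatorname{Cov}(W\sigma)\preceq\kappa I$ under $\mu_{J,h}$ for all $h$, then $K(J+W^\top W)\le K(J)/(1-\kappa)$.*

(b) *If $\operatorname{Cov}(W\sigma)\preceq\kappa I$ under $\mu_{J+tW^\top W,h}$ for all $h$ and all $t\in[0,1]$, then $K(J+W^\top W)\le e^\kappa K(J)$.*

(c) *Changing one coupling by at most $\beta$ multiplies $K$ by at most $e^{4\beta}$.*

*Proof.* (a) Draw $\sigma\sim\mu_{J+W^\top W,h}$, and let $Y$ be $W\sigma$ plus an independent standard Gaussian vector. The joint density is proportional to
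$$\exp\big(\tfrac12\sigma^\top J\sigma+h\cdot\sigma+y\cdot W\sigma-\tfrac12|y|^2\big).$$
So given $Y=y$, the law of $\sigma$ is $\mu_{J,h+W^\top y}$. Write $\mathbb E_y$ and $\operatorname{Ent}_y$ for this law, and $\Lambda(y)$ for its log-partition function. By hypothesis $\nabla^2\Lambda\preceq\kappa I$. The density of $Y$ is proportional to $e^{\Lambda(y)-|y|^2/2}$, so (1) holds with $\rho=1-\kappa$.

By continuity we may assume $f>0$. Put $F(y)=\mathbb E_yf$ and $\zeta=W\sigma-\nabla\Lambda(y)$. Then $\nabla F=\mathbb E_y[f\zeta]$, and for every vector $s$,
$$\log\mathbb E_ye^{s\cdot\zeta}=\Lambda(y+s)-\Lambda(y)-s\cdot\nabla\Lambda(y)\le\kappa|s|^2/2.$$
The entropy inequality $\mathbb E[fg]\le\operatorname{Ent}f+\mathbb E[f]\log\mathbb Ee^g$ therefore gives
$$s\cdot\nabla F\le\operatorname{Ent}_yf+\kappa F|s|^2/2.$$
Taking $s=\nabla F/(\kappa F)$ yields $|\nabla F|^2/F\le2\kappa\operatorname{Ent}_yf$. By (1), $\operatorname{Ent}F(Y)\le\frac\kappa{1-\kappa}\operatorname{Ent}(f\mid Y)$. Hence
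$$\operatorname{Ent}f\le\frac{\operatorname{Ent}(f\mid Y)}{1-\kappa}\le\frac{K(J)}{1-\kappa}\sum_v\operatorname{Ent}(f\mid\sigma_{-v},Y)\le\frac{K(J)}{1-\kappa}\sum_v\operatorname{Ent}(f\mid\sigma_{-v}).$$

(b) Apply (a) $k$ times with $W/\sqrt k$, and let $k\to\infty$.

(c) To change $J_{uv}$ by $\pm b$, apply (b) with $W=\sqrt b\,(e_u\pm e_v)^\top$, for which $|W\sigma|^2\le4b$. ∎

## 3. Forests

Fix a graph $G$ on $[n]$ and a number $D\ge1$. Define
$$\chi_v=\max_{v=v_0,v_1,\dots,v_k}\ \prod_{i=1}^k\frac{\deg v_i}{D},\qquad\Delta_u=\sum_vD^{-\operatorname{dist}(u,v)},\qquad\Delta=\max_u\Delta_u.$$
The first maximum is over self-avoiding paths from $v$ of any length $k\ge0$, so $\chi_v\ge1$. Let $X=\operatorname{diag}(\chi_v)$. Products of degree-dependent weights along paths were used by Efthymiou [E] to build block decompositions. Here they bound the covariance directly.

**Lemma 4.** *Let $J$ be supported on the edges of a forest in $G$, with $|J_{uv}|\le\beta$. Suppose $\gamma:=\beta\sqrt D<1$. Then for all $h$,*
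$$\operatorname{Cov}(\mu_{J,h})\preceq\frac{X}{(1-\gamma)^2},\qquad\text{and}\qquad K(J)\le\exp\frac{4\Delta}{(1-\gamma)^2}.$$

*Proof.* Root each tree and let $p(v)$ be the parent of $v$. Reveal the spins one at a time, parents before children. Given the past, $\sigma_v$ has mean $\tanh(h'_v+J_{v,p(v)}\sigma_{p(v)})$, where the constant $h_v'$ comes from summing out the descendants of $v$. For a root the parent term is absent.

Since $\sigma_{p(v)}=\pm1$ and $\tanh$ is 1-Lipschitz, we can write
$$\sigma_v=c_v+\theta_v\sigma_{p(v)}+\xi_v,\qquad|\theta_v|\le|J_{v,p(v)}|.$$
Here $c_v$ and $\theta_v$ are constants, and the $\xi_v$ are martingale differences of variance at most 1. In particular $\operatorname{Cov}(\xi)\preceq I$.

Let $R$, $\Theta$ and $J^\uparrow$ be the matrices whose $(v,p(v))$ entries are $1$, $\theta_v$ and $J_{v,p(v)}$ respectively, and whose other entries vanish. Put $N=(I-\Theta)^{-1}=\sum_{k\ge0}\Theta^k$. Then $\sigma=N(c+\xi)$, so
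$$\operatorname{Cov}(\sigma)\preceq NN^\top.\tag{2}$$
The entries of $N$ are bounded in absolute value by those of $\sum_k\beta^kR^k$.

Each row of $R^k$ has at most one nonzero entry, so the columns have disjoint supports. Therefore
$$\|R^k\|^2=\max_u\#\{v:p^k(v)=u\}\le\Delta D^k,\qquad\|X^{-1/2}R^k\|^2=\max_u\sum_{v:\,p^k(v)=u}\frac1{\chi_v}\le D^k.$$
For the last inequality, note that $D^{-k}/\chi_v\le\prod_{i=1}^k1/\deg p^i(v)$. This product is the probability that simple random walk on $G$ from $u$ follows the forest path down to $v$, and these probabilities sum to at most 1. Summing over $k$ gives
$$\|X^{-1/2}N\|\le1/(1-\gamma).\tag{3}$$
Together, (2) and (3) prove the covariance bound.

Now take $W=I+J^\uparrow$. Since $(J^\uparrow)^\top J^\uparrow$ is diagonal, $W^\top W$ equals $J$ off the diagonal. For the model with interaction $tJ$, where $t\in[0,1]$, and any field, the corresponding matrix $N$ satisfies
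$$\|WN\|\le\Big\|(I+\beta R)\sum_k\beta^kR^k\Big\|\le2\sum_k\beta^k\|R^k\|\le\frac{2\sqrt\Delta}{1-\gamma}.$$
The bound on $K(J)$ follows from (2) and Lemma 3(b), starting from the zero interaction. ∎

The two lemmas combine into a deterministic criterion.

**Proposition 5.** *Let $J=J_H+M+J_Q$ be a sum of symmetric matrices such that:*

- *$J_H$ satisfies the hypotheses of Lemma 4;*
- *$\|X^{1/2}MX^{1/2}\|\le m$, where $\kappa:=2m/(1-\gamma)^2\in(0,1)$;*
- *$J_Q$ consists of $q$ couplings, each of absolute value at most $\beta$.*

*Then*
$$K(J)\le\frac1{1-\kappa}\exp\Big(\frac{4\Delta}{(1-\gamma)^2}+4\beta q\Big).$$

*Proof.* Let $W=(X^{1/2}MX^{1/2}+mI)^{1/2}X^{-1/2}$. Then $W^\top W=M+mX^{-1}$, which equals $M$ off the diagonal, and $WXW^\top\preceq2mI$. By Lemma 4, $\operatorname{Cov}(W\sigma)\preceq\kappa I$ under every $\mu_{J_H,h}$. Start from the bound on $K(J_H)$ in Lemma 4. Apply Lemma 3(a) once, and then Lemma 3(c) $q$ times. ∎

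## 4. The random graph

Let $G$ be $d$-sparse and fix $D>d$. The expected number of cycles of length $k$ is at most
$$\frac1{2k}\cdot nd^{k-1}\cdot\frac{2d}n=\frac{d^k}k.\tag{4}$$
Let $\ell=\log\log\log n$, and let $Q$ be the set of edges on cycles of length at most $\ell$. Then $\mathbb E|Q|\le\ell d^\ell=o(\log n)$, so whp $|Q|=o(\log n)$. The graph $G'=G-Q$ has girth greater than $\ell$.

We will apply Proposition 5 to $G'$. From now on, $\chi$ and $X$ are computed in $G'$, and
$$U=\{v:\chi_v>1\}.$$
The *bulk* $B$ is the subgraph of $G'$ induced by the complement of $U$. It has maximum degree at most $D$, because every neighbor of a vertex of degree greater than $D$ lies in $U$.

The first estimate uses the usual branching-process recursion, as in [LMRW].

**Lemma 6.** *For each $t>0$, $\mathbb Ee^{t\Delta_u(G)}$ is bounded uniformly in $u$ and $n$. Consequently, whp $\Delta(G')\le\Delta(G)=o(\log n)$.*

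*Proof.* Let $Z_k$ count the vertices at distance $k$ from $u$. Given breadth-first search up to level $k$, the variable $Z_{k+1}$ is at most a sum of independent indicators with total mean at most $dZ_k$. With $g(s)=d(e^s-1)$, induction gives $\log\mathbb Ee^{sZ_k}\le g^{\circ k}(s)$ for $s\ge0$.

Fix $b\in(d,D)$, and choose $s_0>0$ such that $g(s)\le bs$ on $[0,s_0]$. Given $t$, choose $j$ with $tb^{-j}\le s_0$. Then $g^{\circ k}(tb^{-k})\le g^{\circ j}(s_0)$ for all $k\ge j$. So $\mathbb Ee^{tZ_k/b^k}$ is bounded uniformly in $k$, $u$ and $n$.

Now $(1-b/D)\Delta_u$ is a convex combination of the variables $Z_k/b^k$, so Jensen's inequality proves the first claim. For fixed $\delta>0$, take $t=2/\delta$. Markov's inequality and a union bound give $\Pr(\Delta>\delta\log n)=O(1/n)$. ∎

Let $H_r$ be the set of edges of $G'$ with an endpoint within $G'$-distance $r$ of $U$. Theorem 1 needs only $H_0$, which consists of the edges of $G'$ outside the bulk.

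**Lemma 7.** *Let $r\ge0$ be an integer and let $D\ge d+16(r+3)a$. Then whp $H_r$ is a forest.*

*Proof.* For a subgraph $S$, let $|S|$ be its number of vertices, and put $\operatorname{ex}(S)=\sum_{v\in S}(\deg_Gv-d)_+$.

*Step 1. Whp, every connected subgraph $S\subseteq G'$ containing a cycle has $\operatorname{ex}(S)<8a|S|$.*

Such a subgraph has $k>\ell$ vertices, and we may assume it is a tree plus one edge. By Cayley's formula there are at most $\binom nkk^k\le(en)^k$ candidates. Each is present in $G$ with probability at most $(2d/n)^k$.

Condition on the presence in $G$ of a candidate $S$. If $\operatorname{ex}(S)\ge8ak$, then one of the $2^k$ vertex subsets $S'$ of $S$ has degree sum at least $d|S'|+8ak$. The edges of $S$ contribute at most $2k\le2ak$ to this sum. The other pairs contribute a sum of independent variables in $[0,2]$, with total mean at most $d|S'|$ and total variance at most $2dk$. By Bernstein's inequality, it exceeds its mean by $6ak$ or more with probability at most
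$$\exp\Big(-\frac{36a^2k^2}{4dk+8ak}\Big)\le(ed)^{-3k}.$$
The total failure probability is at most
$$\sum_{k>\ell}(4ed)^k(ed)^{-3k}\le\sum_{k>\ell}(4/e^2)^k=o(1).$$
Assume the conclusion of Step 1 from now on.

*Step 2. Call a connected subgraph $T\subseteq G'$ heavy if $\operatorname{ex}(T)\ge16a|T|$. Every edge of $H_r$ lies in a heavy subgraph.*

The edge has an endpoint within distance $r$ of some $v_0\in U$. There is a path $v_0,\dots,v_k$ in $G'$ with $k\ge1$ and $\prod_{i=1}^k\deg_Gv_i>D^k$. By the AM–GM inequality, this path has $\operatorname{ex}\ge(D-d)k\ge16(r+3)ak$. Joining the edge to $v_0$ gives a connected subgraph with at most $k+r+2\le(r+3)k$ vertices, which is therefore heavy.

*Step 3. The union of all heavy subgraphs has no cycle.*

Suppose otherwise, and take a minimal family of heavy subgraphs whose union contains a cycle $C$. Fix a member $T$. By Step 1 it is a tree. By minimality, some edge $uv$ of $C$ lies in $T$ and in no other member. Deleting this edge splits $T$ into trees $T_u\ni u$ and $T_v\ni v$.

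Following the path $C-uv$, we find a sequence $T_u,T_1,\dots,T_s,T_v$ in which consecutive terms share a vertex and $T_1,\dots,T_s$ are other members of the family. Take a shortest such sequence. Then only consecutive terms meet, so no vertex lies in more than two of $T,T_1,\dots,T_s$.

Their union $S$ is connected and contains a cycle through $uv$. Moreover,
$$\operatorname{ex}(S)\ge\tfrac12\Big(\operatorname{ex}(T)+\sum_i\operatorname{ex}(T_i)\Big)\ge8a|S|.$$
This contradicts Step 1. ∎

It remains to bound the norm of the bulk. We combine the Heilmann–Lieb recursion [HL] with the idea of excluding outliers through the second moment of a characteristic polynomial [BCG, C, MR].

**Lemma 8.** *Let $B$ be any graph of maximum degree at most $D$, and let $A_B$ be its randomly signed adjacency matrix. Put $\eta=\sum_CD^{-|C|}$, summed over the cycles of $B$. For $0<\delta<1$,*
$$\Pr\Big(\|A_B\|\ge\frac{2\sqrt D}{1-\delta}\Big)\le\frac{e^{4\eta}-1}{\delta^2}.$$

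*Proof.* For $S\subseteq V=V(B)$, let $m_S(z)=\sum_{\mathcal M}(-z^2)^{|\mathcal M|}$, summed over the matchings of $B[S]$, where $|\mathcal M|$ counts edges. For $v\in S$,
$$m_S=m_{S-v}-z^2\sum_{u\in S,\ u\sim v}m_{S-v-u}.$$
Let $z$ be complex with $|z|\le\rho:=1/(2\sqrt D)$. Induction on $|S|$ gives
$$|m_S|\ge(1-2D\rho^2)|m_{S-v}|=\tfrac12|m_{S-v}|>0.$$
In particular, $\psi(z)=\det(I-zA_B)/m_V(z)$ is holomorphic on a neighborhood of this disc.

Expand the determinant over permutations, and group the terms by their cycles of length at least 3. This gives
$$\psi(z)=\sum_\Gamma(-2)^{c(\Gamma)}z^{|\Gamma|}s(\Gamma)\,\frac{m_{V\setminus V(\Gamma)}(z)}{m_V(z)}.$$
Here $\Gamma$ ranges over unions of vertex-disjoint cycles of $B$. It has $c(\Gamma)$ cycles and $|\Gamma|$ vertices, and $s(\Gamma)$ is the product of its edge signs.

The empty union contributes 1. The variables $s(\Gamma)$ are orthonormal, and the ratio in the sum has modulus at most $2^{|\Gamma|}$. Hence, for $|z|=\rho$,
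$$\mathbb E|\psi(z)-1|^2\le\sum_{\Gamma\ne\emptyset}4^{c(\Gamma)}D^{-|\Gamma|}\le\prod_C\big(1+4D^{-|C|}\big)-1\le e^{4\eta}-1.$$

If $\|A_B\|\ge2\sqrt D/(1-\delta)$, then $\psi$ has a zero of modulus at most $(1-\delta)\rho$. Cauchy's formula for $\psi-1$ at that zero shows that the mean of $|\psi-1|$ over the circle $|z|=\rho$ is at least $\delta$. The mean of $|\psi-1|^2$ is then at least $\delta^2$, and Markov's inequality finishes the proof. ∎

For our bulk, (4) gives $\mathbb E\eta\le\sum_{k>\ell}(d/D)^k=o(1)$. The bulk does not depend on the signs, so Lemma 8 shows that whp
$$\|A_B\|\le(2+o(1))\sqrt D.\tag{5}$$

## 5. Proof of Theorem 1

Take $D=d+48a$ and $\gamma=\beta\sqrt D$. Write $A_S$ for the $n\times n$ matrix that keeps only the entries of $A$ on the edges of $S$. Then
$$\beta A=\beta A_{H_0}+\beta A_B+\beta A_Q.$$
Whp $H_0$ is a forest by Lemma 7, and both $\Delta$ and $|Q|$ are $o(\log n)$. Since $\chi=1$ on the bulk, (5) gives
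$$\|X^{1/2}\beta A_BX^{1/2}\|=\beta\|A_B\|\le2\gamma+o(1).$$
The hypothesis $\gamma<3-\sqrt8$ implies $4\gamma<(1-\gamma)^2$. So Proposition 5 applies to $G'$ with $\kappa$ bounded away from 1, and it gives $K(\beta A)\le e^{o(\log n)}$. ∎

## 6. Proof of Theorem 2

### (a) The constant 1/4

We pass from the forest to the bulk gradually. Choose an integer $r\ge1$ with $4c(1+3/r)<1$, and let $D=d+16(r+3)a$. For large $d$, the number $\gamma=\beta\sqrt D$ satisfies $4\gamma(1+3/r)<1$. Put
$$\phi_v=\min\Big\{1,\frac{(\operatorname{dist}_{G'}(v,U)-1)_+}r\Big\},\qquad\Phi=\operatorname{diag}(\phi_v).$$
Then $\beta A=J_H+\beta\Phi A_B\Phi+\beta A_Q$, where $J_H$ has entries $\beta A_{uv}(1-\phi_u\phi_v)$ on the edges of $G'$. Thus $J_H$ is supported on $H_r$, which is whp a forest. We claim that for every field,
$$\operatorname{Cov}(\Phi\sigma)\preceq(1+3/r)I\quad\text{under }\mu_{J_H,h}.\tag{6}$$

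Given (6), put $m=\beta\|A_B\|$ and $W=(\beta A_B+mI)^{1/2}\Phi$. Then $W^\top W$ equals $\beta\Phi A_B\Phi$ off the diagonal. By (5), Lemma 3(a) applies with $\kappa=(4\gamma+o(1))(1+3/r)$. Lemmas 4, 6 and 3(c) then give $K(\beta A)\le n^{o(1)}$ as before.

To prove (6), use the notation from the proof of Lemma 4. By (2), it suffices to show $|\Phi x|^2\le1+3/r$ whenever $x=Ny$ and $|y|=1$. By (3),
$$\sum_{v\notin U}x_v^2\le(1-\gamma)^{-2}\le16/9.$$

Let $q_v=\phi_v(1-\phi_v)$. Both $\phi$ and $q$ change by at most $1/r$ along an edge, so
$$|\phi_v\theta_v|\le\beta\phi_v(1-\phi_v\phi_{p(v)})\le\beta(2q_v+1/r)\le\beta\big(2\sqrt{q_vq_{p(v)}}+3/r\big).$$
The left side vanishes unless $\{v,p(v)\}$ is an edge of $B$. Since $B$ has maximum degree at most $D$, Cauchy–Schwarz gives, for any vector $b$,
$$\sum_{v:\ \{v,p(v)\}\in E(B)}|b_vb_{p(v)}|\le\sqrt D\sum_{v\notin U}b_v^2.$$
Use this with $b_v=\sqrt{q_v}\,x_v$ and with $b_v=x_v$. As $y=(I-\Theta)x$ and $\gamma\le1/4$,
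$$\begin{aligned}\Phi x\cdot y&=\sum_v\phi_vx_v^2-\sum_v\phi_v\theta_vx_vx_{p(v)}\\&\ge|\Phi x|^2+(1-2\gamma)\sum_vq_vx_v^2-\frac{3\gamma}r\sum_{v\notin U}x_v^2\ \ge\ |\Phi x|^2-\frac4{3r}.\end{aligned}$$
Since also $\Phi x\cdot y\le(1+|\Phi x|^2)/2$, we get $|\Phi x|^2\le1+8/(3r)$. This proves (6). ∎

### (b) The centered model

Here we use one more published result, on the spectra of random graphs.

**Theorem** (Le, Levina and Vershynin [LLV, Theorem 2.1]). *Consider a random graph with independent edges and adjacency matrix $A$, and let $d_*=n\max p_{uv}$. With probability at least $1-1/n$, the following holds. Choose any set of at most $10n/d_*$ vertices and delete any of the edges incident to it. If the resulting graph has adjacency matrix $A'$ and maximum degree $d'$, then $\|A'-\mathbb EA\|\le C(\sqrt{d_*}+\sqrt{d'})$, where $C$ is universal.*

Take $D=49d$, so that Lemma 7 applies with $r=0$. We first show that whp
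$$\sum_{v\in U}\chi_v\le n/d.\tag{7}$$

For a path $v_0,\dots,v_k$ in $G$, put $w=\prod_{i=1}^k(\deg_Gv_i)/D$. Let $\Sigma_k$ be the sum of $w\mathbf 1_{w>1}$ over all such paths of length $k$. The left side of (7) is at most $\sum_{k\ge1}\Sigma_k$.

*Mean.* Since $t\le e^{t-1}$, we have $w\mathbf 1_{w>1}\le w^D\le\exp\sum_{i=1}^k(\deg_Gv_i-D)$. Condition on the path being present. Its own edges contribute at most $2k$ to the degree sum. The other pairs contribute a sum $\Xi$ of independent variables in $[0,2]$ with total mean at most $dk$. As $e^t\le1+4t$ on $[0,2]$, we get $\mathbb Ee^\Xi\le e^{4dk}$. The expected number of paths is at most $nd^k$, so
$$\mathbb E\Sigma_k\le n\big(de^{2+4d-D}\big)^k\le ne^{-42dk},\qquad\text{and}\qquad\sum_{k\ge1}\mathbb E\Sigma_k\le\frac n{2d}.$$

*Concentration.* Fix $k$. Adding or removing an edge $uv$ affects only paths through $u$ or $v$. It therefore changes $\Sigma_k$ by at most $L_{uv}^{2k+1}$, where $L_{uv}$ counts the vertices within distance $k+1$ of $\{u,v\}$. By Lemma 6, $L_{uv}\le D^{k+1}(\Delta_u(G)+\Delta_v(G))$ has bounded moments of every order. The Efron–Stein inequality gives
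$$\operatorname{Var}\Sigma_k\le\sum_{u<v}p_{uv}\,\mathbb EL_{uv}^{4k+2}=O_{k,d}(n).$$
Thus $\mathbb E|\Sigma_k-\mathbb E\Sigma_k|/n$ tends to zero for each $k$, and it is always at most $2e^{-42k}$. By dominated convergence, $\frac1n\sum_k(\Sigma_k-\mathbb E\Sigma_k)\to0$ in $L^1$. This proves (7).

Let $P=\mathbb EA$, and let $P_0$ be $P$ with the rows and columns in $U$ set to zero. Then
$$\beta(A-P)=\beta A_{H_0}+M+\beta A_Q,\qquad M=\beta(A_B-P_0)-\beta(P-P_0).$$

The bulk arises from $G$ by deleting edges incident to $U\cup V(Q)$. By (7), this set has whp at most $2n/d\le10n/d_*$ vertices. The quoted theorem gives $\|A_B-P\|\le C_1\sqrt d$ with $C_1$ universal. The same bound holds for the principal submatrix $A_B-P_0$, on whose rows and columns $\chi=1$.

For the other term of $M$, we use the Frobenius norm and (7):
$$\|X^{1/2}(P-P_0)X^{1/2}\|^2\le\Big(\frac{2d}n\Big)^2\cdot2\sum_{u\in U}\chi_u\sum_v\chi_v\le\frac{4d^2}{n^2}\cdot2\cdot\frac nd\cdot2n=16d.$$
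So $\|X^{1/2}MX^{1/2}\|\le(C_1+4)\beta\sqrt d$, while $\gamma=7\beta\sqrt d$. When $\beta\sqrt d$ is below a small universal constant, Proposition 5 applies with $\kappa\le1/2$. It gives $K(\beta(A-P))\le n^{o(1)}$. ∎

## References

[AKV] N. Anari, F. Koehler, T.-D. Vuong. Trickle-down in localization schemes and applications. STOC 2024. arXiv:2407.16104.

[BB] R. Bauerschmidt, T. Bodineau. A very simple proof of the LSI for high temperature spin systems. *J. Funct. Anal.* 276 (2019).

[BCG] C. Bordenave, D. Chafaï, D. García-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. *Probab. Theory Related Fields* 182 (2022).

[BD] R. Bauerschmidt, B. Dagallier. Log-Sobolev inequality for near critical Ising models. arXiv:2202.02301.

[BE] D. Bakry, M. Émery. Diffusions hypercontractives. *Séminaire de Probabilités XIX*, Springer, 1985.

[C] S. Coste. Sparse matrices: convergence of the characteristic polynomial seen from infinity. arXiv:2106.00593.

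[CCYZ] X. Chen, Z. Chen, Y. Yin, X. Zhang. Rapid mixing at the uniqueness threshold. arXiv:2411.03413.

[CE] Y. Chen, R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. FOCS 2022.

[E] C. Efthymiou. MCMC sampling colourings and independent sets of $G(n,d/n)$ near the uniqueness threshold. arXiv:1304.6666.

[EZ24] C. Efthymiou, K. Zampetakis. On sampling diluted spin glasses using Glauber dynamics. arXiv:2403.08921.

[EZ26] C. Efthymiou, K. Zampetakis. On sampling diluted spin-glasses with unbounded interactions. arXiv:2603.22432.

[HL] O. Heilmann, E. Lieb. Theory of monomer-dimer systems. *Comm. Math. Phys.* 25 (1972).

[LLV] C. M. Le, E. Levina, R. Vershynin. Concentration and regularization of random graphs. *Random Structures Algorithms* 51 (2017). arXiv:1506.00669.

[LMRW] K. Liu, S. Mohanty, A. Rajaraman, D. X. Wu. Fast mixing in sparse random Ising models. FOCS 2024. arXiv:2405.06616.

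[MR] S. Mohanty, A. Rajaraman. Eigenvalue bounds for random matrices via zerofreeness. arXiv:2509.25471.

[W] S. Wang. Optimal mixing of Glauber dynamics for the Sherrington–Kirkpatrick model at $\beta<1/2$. arXiv:2608.22159.
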